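\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbN}{\mathbb N}
\newcommand{\bbP}{\mathbb P}
\newcommand{\Ns}{\mathbb N^*}
\newcommand{\cU}{\mathcal U}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fp}{\mathfrak p}
\newcommand{\OCAT}{\mathsf{OCA}_{\mathrm T}}
\newcommand{\MA}{\mathsf{MA}}
\newcommand{\PFA}{\mathsf{PFA}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\DeclareMathOperator{\dom}{dom}

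\title{Exactly $n$-to-one images of $\mathbb N^*$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the exactly $n$-to-one continuous images of $\mathbb N^*=\beta\mathbb N\setminus\mathbb N$, for all $n$, under each of two standard hypotheses. The Open Colouring Axiom and Martin's Axiom imply that every such map is induced by a partition of $\mathbb N$ into finite sets. The Continuum Hypothesis implies that every such image is homeomorphic to $\mathbb N^*$. For $n=2$ these are theorems of Dow (who assumed the Proper Forcing Axiom) and of Dow and Techanie. Both results hold for all finite-to-one maps whose multiplicity is lower semicontinuous, and in particular for all open finite-to-one maps.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about maps with finite fibres defined on the \v Cech--Stone remainder $\Ns=\beta\bbN\setminus\bbN$. By a \emph{map} we always mean a continuous surjection onto a Hausdorff space, and a map is \emph{$n$-to-one} if each of its fibres has exactly $n$ points. Given an $n$-to-one map $f\colon\Ns\to K$, we ask two questions.
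\begin{enumerate}
\item Must $K$ be homeomorphic to $\Ns$?
\item Must $f$ come from a partition of $\bbN$ into finite sets?
\end{enumerate}
A few examples show what can happen.

A surjection $\pi\colon\bbN\to\bbN$ with fibres of bounded size induces an open finite-to-one map $\pi^*\colon \Ns\to\Ns$. We call $f\colon\Ns\to K$ \emph{trivial} if $f=h\circ\pi^*$ for some such $\pi$ and some homeomorphism $h\colon\Ns\to K$. The second question asks whether all $n$-to-one maps are trivial.

Since $\Ns$ is the sum of $n$ copies of itself, one gets an $n$-to-one map by sending each copy to $\Ns$ through an autohomeomorphism. If this map is trivial, then the autohomeomorphisms differ from one another by bijections between cofinite subsets of $\bbN$. A positive answer to the second question for one $n\geq2$ therefore implies that all autohomeomorphisms of $\Ns$ are trivial. By W. Rudin's theorem (\cite{Ru}), this fails under the Continuum Hypothesis, $\CH$.

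The maps just described are still coverings, but under $\CH$ an $n$-to-one map need not even be open. In this case $\Ns$ has an involution with exactly one fixed point (see \cite[\S1]{DS1}). Take two copies of its orbit space and glue them at the image of the fixed point. The resulting space is a $2$-to-one image of the sum of two copies of $\Ns$. Near the two exceptional points the generic fibres collapse, and the gluing makes up for the loss.

If the size of the fibres may vary, then set-theoretic axioms are of no help. Van Douwen constructed in $\ZFC$ a map from $\Ns$ onto a separable space without isolated points, all of whose fibres have one or two points (\cite{vD}). Levy asked about the case of exactly two points (\cite{Le}). Dow and Techanie proved that $\CH$ implies every $2$-to-one image of $\Ns$ is homeomorphic to $\Ns$ (\cite{DT}), and Dow proved that the Proper Forcing Axiom, $\PFA$, implies every $2$-to-one map on $\Ns$ is trivial (\cite{Dow}). Some axiom is needed, because Dow and Shelah found a model with a $2$-to-one image of $\Ns$ that is not homeomorphic to $\Ns$ (\cite{DS2}).

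Less has been known for $n\geq 3$. Dow and van Mill constructed a compact space without isolated points that is the image of $\beta\bbN$ under a map whose fibres all have $n$ or $n-1$ points, and they showed that under $\CH$ such a map cannot be $n$-to-one (\cite{DvM}). To the best of our knowledge, for $n\geq3$ both of our questions have been open under $\PFA$, and the first has been open under $\CH$. We settle them for all $n$. Below, $\OCAT$ is Todor\v cevi\'c's Open Colouring Axiom and $\MA$ is Martin's Axiom; both follow from $\PFA$.

\begin{thm}\label{T.OCA}
Assume $\OCAT+\MA$. For every $n\geq1$, all $n$-to-one maps on $\Ns$ are trivial. In particular, all $n$-to-one images of $\Ns$ are homeomorphic to $\Ns$.
\end{thm}

Under $\CH$ the maps are not rigid, but their ranges are still determined.

\begin{thm}\label{T.CH}
Assume $\CH$. For every $n\geq1$, all $n$-to-one images of $\Ns$ are homeomorphic to $\Ns$.
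\end{thm}

Our proofs use less than the constancy of the size of the fibres. The \emph{multiplicity} of a finite-to-one map $f\colon\Ns\to K$ is the function $m(y)=|f^{-1}(y)|$. It is lower semicontinuous if the set $\{y\mid m(y)\leq k\}$ is closed for every $k$. This holds for $n$-to-one maps and for open maps. Theorems~\ref{T.OCA} and~\ref{T.CH} are special cases of our main technical result.

\begin{thm}\label{T.main}
Let $f\colon\Ns\to K$ be a finite-to-one map with lower semicontinuous multiplicity.
\begin{enumerate}
\item\label{main.1} If $\OCAT+\MA$ holds, then $f$ is trivial.
\item\label{main.2} If $\CH$ holds, then $K$ is homeomorphic to $\Ns$.
\end{enumerate}
\end{thm}

Van Douwen's map shows that semicontinuity cannot be omitted from either part. Here are three further consequences, proved in \S\ref{S.Applications}. The second was obtained for involutions by Dow and Shelah (\cite[\S1]{DS1}).

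\begin{cor}\label{C.open}
Assume $\OCAT+\MA$. A finite-to-one map on $\Ns$ is trivial if and only if it is open, if and only if its multiplicity is lower semicontinuous.
\end{cor}

\begin{cor}\label{C.groups}
Assume $\CH$. The orbit space of any action of a finite group on $\Ns$ by homeomorphisms is homeomorphic to $\Ns$.
\end{cor}

\begin{cor}\label{C.index}
Let $A$ be a unital $\mathrm C^*$-subalgebra of $\ell_\infty/c_0$. Suppose that there are a conditional expectation $E$ onto $A$ and $\lambda>0$ such that $E(a)\geq\lambda a$ for all $a\geq0$. Under $\CH$, $A$ is isomorphic to $\ell_\infty/c_0$. Under $\OCAT+\MA$, there is a partition of $\bbN$ into sets of bounded size such that $A$ consists of the cosets of the bounded sequences that are constant on each of these sets.
\end{cor}

The proof of Theorem~\ref{T.main}\eqref{main.1} rests on a simple observation (Lemma~\ref{L.closed}): the set of points at which a given partition of $\bbN$ computes the fibres of $f$ correctly is closed. We first find, over every nonempty closed $G_\delta$ subset of $K$, a partition that is correct on a nonempty clopen set. We then uniformize these local partitions. Closedness is what rules out the uncountable alternative of $\OCAT$. For part~\eqref{main.2} we show that a derivation of Cantor--Bendixson type, which measures how far $f$ is from a covering, terminates after finitely many steps.

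Three ingredients come from earlier work. Transfinite recursions that end in a fibre with too few points are in the spirit of \cite{DT} and \cite{DvM}. The colouring in Proposition~\ref{P.countable} is the usual one for coherent families of functions (\cite[\S8]{To}, \cite[\S2]{Fa}). The poset in Lemma~\ref{L.two} is adapted from the one that De Bondt, Farah and Vignati use in \cite[Proposition~5.2]{DFV}; a related use of $\MA$ appears in \cite{AT}.

Martin's Axiom is applied twice: as $\fp=\fc$ in Proposition~\ref{P.local}, and to a $\sigma$-linked poset and $\aleph_1$ dense sets in Lemma~\ref{L.two}. We do not know whether it can be dropped.

\subsubsection*{Structure of the paper}
In \S\ref{S.charts} we work in $\ZFC$ and introduce split sets and charts, the topological and the combinatorial forms of local triviality. The two parts of Theorem~\ref{T.main} are proved in \S\ref{S.proof} and \S\ref{S.CH}. The corollaries are derived in \S\ref{S.Applications}, and \S\ref{S.Remarks} lists what remains open. Appendix~\ref{S.Appendix} collects the standard facts that we use.

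\section{Split sets and charts}\label{S.charts}

For a countable set $S$ and $A\subseteq S$, we write $A^*$ for the set of nonprincipal ultrafilters on $S$ that contain $A$. A finite-to-one function $g$ defined on $A$ induces a continuous function $g^*$ on $A^*$, and we write $g(p)$ for $g^*(p)$.

Until the end of \S\ref{S.CH} we fix a finite-to-one map $f\colon\Ns\to K$ whose multiplicity $m$ is lower semicontinuous. The space $K$ is compact. For $p\in\Ns$ let $[p]=f^{-1}(f(p))$. A set is \emph{saturated} if it is a union of fibres.

\subsection{Split sets}

\begin{definition}
For $k\geq1$ and pairwise disjoint subsets $A_1,\dots,A_k$ of $\bbN$ let
\[
Z(A_1,\dots,A_k)=\{y\in K\mid m(y)\leq k\}\cap f[A_1^*]\cap\dots\cap f[A_k^*].
\]
These are the \emph{basic split sets}. A subset of $K$ is \emph{split} if it is included in one of them.
\end{definition}

The basic split sets are closed, there are at most $\fc$ of them, and they cover $K$. Every fibre over $Z=Z(A_1,\dots,A_k)$ has exactly $k$ points, one in each $A_i^*$. By compactness, $f$ maps each $f^{-1}[Z]\cap A_i^*$ homeomorphically onto $Z$. In particular, $Z$ is zero-dimensional.

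Fibres cannot collapse along a discrete sequence, and this has two consequences.

\begin{lemma}\label{L.limits}
\begin{enumerate}
\item\label{limits.1} The function $m$ is bounded.
\item\label{limits.2} Suppose that the points $y_j\in K$, for $j\in\bbN$, have pairwise disjoint open neighbourhoods, and that a basic split set $Z$ contains none of them. Then $Z$ is disjoint from the closure of $\{y_j\mid j\in\bbN\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the points $y_j$ have pairwise disjoint open neighbourhoods, $\cU$ is a nonprincipal ultrafilter, and $y=\lim_{\cU}y_j$. Suppose also that $m(y_j)\geq k$ for all $j$ in some $J\in\cU$, and for these $j$ choose distinct points $p^1_j,\dots,p^k_j$ over $y_j$. The set of all $p^i_j$ is countable and relatively discrete. By Lemma~\ref{L.separated}, the sets $\{p^i_j\mid j\in J\}$, for $i\leq k$, have pairwise disjoint closures. Hence the limits $p^i=\lim_{\cU}p^i_j$ are $k$ distinct points over $y$.

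\eqref{limits.1} If $m$ is unbounded, then Lemma~\ref{L.cellular} gives a sequence as above with $m(y_j)\to\infty$. The fibre over $y$ is then infinite, which is a contradiction.

\eqref{limits.2} Assume that $Z=Z(A_1,\dots,A_l)$ meets the closure. Then $y=\lim_\cU y_j$ belongs to $Z$ for some nonprincipal $\cU$. By \eqref{limits.1} there is $k$ such that $m(y_j)=k$ for $\cU$-many $j$. Semicontinuity gives $m(y)\leq k$, so the fibre over $y$ is $\{p^1,\dots,p^k\}$ and $l=k$. Each of the open sets $A_1^*,\dots,A_k^*$ contains some $p^i$, hence it meets the fibre over $y_j$ for $\cU$-many $j$. Thus $y_j\in Z$ for $\cU$-many $j$, a contradiction.
\end{proof}

From now on, $n$ is a fixed upper bound for $m$.

\subsection{Patterns and charts}

A \emph{pattern} is a family $P$ of pairwise disjoint nonempty subsets of $\bbN$ of size at most $n$, called its \emph{blocks}. Its \emph{domain} is $\dom P=\bigcup P$. For $j\in\dom P$ we write $P(j)$ for the block that contains $j$, and $\pi_P\colon\dom P\to P$ is the function $j\mapsto P(j)$. For $p\in(\dom P)^*$ let
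\[
P[p]=\{q\in(\dom P)^*\mid \pi_P(q)=\pi_P(p)\}.
\]

A \emph{frame} for $P$ consists of a set $T\subseteq\dom P$ that meets each block at most once, and functions $g_1,\dots,g_k$ on $T$ such that $g_1(j),\dots,g_k(j)$ lists $P(j)$ without repetitions for every $j\in T$. The $g_i$ are then injections with disjoint ranges. These ranges cover $\pi_P^{-1}[\pi_P[T]]$, and $\pi_P$ is injective on each of them. Therefore
\begin{equation}\label{eq.frame}
P[q]=\{g_1(q),\dots,g_k(q)\}\quad\text{and}\quad |P[q]|=k\qquad\text{for all }q\in T^*.
\end{equation}
Every $p\in(\dom P)^*$ contains the set $T$ of some frame: choose $T\in p$ on which both the size of $P(j)$ and the position of $j$ in $P(j)$ are constant.

\begin{lemma}\label{L.agree}
Let $P$ and $Q$ be patterns and let $p\in(\dom P\cap\dom Q)^*$. Then $P[p]=Q[p]$ if and only if $\{j\in\dom P\cap\dom Q\mid P(j)=Q(j)\}\in p$.
\end{lemma}

\begin{proof}
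If the patterns agree on a set in $p$, then they have a common frame on a set in $p$, and \eqref{eq.frame} applies. Conversely, assume $P[p]=Q[p]$. Fix frames $(g_i)$ for $P$ and $(h_l)$ for $Q$ on the same $T\in p$. For every $i$ there is $l$ such that $g_i(p)=h_l(p)$. The function $h_l^{-1}\circ g_i$ is defined on a set in $p$ and fixes $p$, so by Theorem~\ref{T.standard}\eqref{st.fixed} we have $g_i=h_l$ on a set in $p$. Thus $P(j)\subseteq Q(j)$ on a set in $p$. The other inclusion is symmetric.
\end{proof}

\begin{definition}
For a pattern $P$ let
\[
V(P)=\{p\in(\dom P)^*\mid [p]=P[p]\}.
\]
We call $P$ a \emph{chart} if $V(P)=(\dom P)^*$.
\end{definition}

The set $V(P)$ is saturated, and
\begin{equation}\label{eq.restrict}
V(P)=V(Q)\cap(\dom P)^*\qquad\text{whenever }P\subseteq Q.
\end{equation}
Finite patterns are charts. By \eqref{eq.restrict}, a subset of a chart is a chart, and a pattern that is a union of finitely many charts is a chart.

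\begin{lemma}\label{L.closed}
For every pattern $P$, the set $V(P)$ is closed.
\end{lemma}

\begin{proof}
Let $p$ be in the closure of $V(P)$. Then $p\in(\dom P)^*$, and we fix a frame $g_1,\dots,g_k$ on some $T\in p$. By \eqref{eq.frame}, every $q\in V(P)\cap T^*$ satisfies $m(f(q))=k$ and $f(g_i(q))=f(q)$ for all $i$. Continuity gives $P[p]\subseteq[p]$, and semicontinuity gives $|[p]|\leq k$. Since $|P[p]|=k$, the two sets are equal.
\end{proof}

We say that two blocks \emph{clash} if they are distinct and not disjoint.

\begin{lemma}\label{L.charts}
\begin{enumerate}
\item\label{charts.1} If $P$ and $Q$ are charts, then only finitely many blocks of $P$ clash with a block of $Q$.
\item\label{charts.2} If every point of $\Ns$ lies in the interior of $V(P)$ for some pattern $P$, then $f$ is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{charts.1} Otherwise the set $\{j\in\dom P\cap\dom Q\mid P(j)\neq Q(j)\}$ is infinite. A nonprincipal ultrafilter $p$ that contains it satisfies $P[p]=[p]=Q[p]$, contrary to Lemma~\ref{L.agree}.

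\eqref{charts.2} Suppose that $T\subseteq \dom P$ and $T^*\subseteq V(P)$, and let $P_T$ consist of the blocks of $P$ that meet $T$. Every point of $(\dom P_T)^*$ belongs to $P[q]=[q]$ for some $q\in T^*$. As $V(P)$ is saturated, $P_T$ is a chart. By the assumption and compactness, there are thus finitely many charts whose domains cover a cofinite set. By \eqref{charts.1} we can delete finitely many blocks so that no clashes remain. Taking the union and adding finitely many singletons, we obtain a chart $C$ with domain $\bbN$. The maps $f$ and $\pi_C^*$ have the same fibres, and both are quotient maps. Hence $f=h\circ\pi_C^*$ for a homeomorphism $h\colon C^*\to K$.
\end{proof}

\section{Proof of Theorem~\ref{T.main}\eqref{main.1}}\label{S.proof}

The proof is assembled from two propositions. The first says that charts are plentiful, and the second that countably many patterns account for all of them.

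\subsection{A local version of the theorem}

It is not clear in advance that $f$ sends nonempty open sets to sets with nonempty interior. For this reason the following recursion takes place in $K$ rather than in $\Ns$.

\begin{proposition}\label{P.local}
Assume $\OCAT$ and $\fp=\fc$. For every nonempty closed $G_\delta$ set $F\subseteq K$ there is an infinite chart $P$ such that $(\dom P)^*\subseteq f^{-1}[F]$.
\end{proposition}

\begin{proof}
Enumerate the basic split sets as $Z_\alpha$, for $\alpha<\fc$, allowing repetitions. We try to construct a decreasing sequence of nonempty closed sets $F_\alpha$, starting from $F_0=F$ and taking intersections at limit stages. If $F_\alpha\not\subseteq Z_\alpha$, choose a closed $G_\delta$ set that meets $F_\alpha$ and is disjoint from $Z_\alpha$, and let $F_{\alpha+1}$ be its intersection with $F_\alpha$. If this went on for $\fc$ steps, then compactness would give a point that lies in no basic split set. Hence there is $\alpha<\fc$ such that
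\[
F_\alpha\subseteq Z_\alpha=Z(A_1,\dots,A_k).
\]

The set $G=f^{-1}[F_\alpha]$ is an intersection of fewer than $\fc$ open subsets of $\Ns$. We claim that its interior $W$ is dense in $G$. Let $p\in G$ and $B\in p$. For each of these open sets choose a member of $p$ whose remainder is included in it. By $\fp=\fc$, these members and $B$ have an infinite pseudointersection $B'$, and $(B')^*\subseteq G\cap B^*$. This proves the claim.

The sets $G_i=G\cap A_i^*$ partition $G$, and $f$ restricts to a homeomorphism $f_i\colon G_i\to F_\alpha$. Since $W\cap A_i^*$ is dense and open in $G_i$, the set
\[
D=\bigcap_{i\leq k}f_i[W\cap A_i^*]
\]
is dense and open in $F_\alpha$. Each $f_i^{-1}[D]$ is relatively open in $W\cap A_i^*$, hence open in $\Ns$. Fix an infinite $B_1\subseteq A_1$ with $B_1^*\subseteq f_1^{-1}[D]$. The image of $B_1^*$ under $f_i^{-1}\circ f_1$ is compact and open in $\Ns$, so it equals $B_i^*$ for some $B_i\subseteq A_i$.

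By Theorem~\ref{T.standard}\eqref{st.trivial}, the homeomorphism $f_i^{-1}\circ f_1\colon B_1^*\to B_i^*$ is induced by a bijection $g_i$ between cofinite subsets of $B_1$ and $B_i$, where we take $g_1$ to be the identity. Let $T$ be a cofinite subset of $B_1$ on which all the $g_i$ are defined, and let
\[
P=\bigl\{\{g_1(j),\dots,g_k(j)\}\mid j\in T\bigr\}.
\]
This is an infinite pattern with $(\dom P)^*\subseteq G$. By \eqref{eq.frame} we have $P[q]=[q]$ for all $q\in T^*$. These sets cover $(\dom P)^*$, so $P$ is a chart.
\end{proof}

\subsection{Uniformization}

Recall that $\OCAT$ is the following statement. If $\cX$ is a separable metrizable space and $L$ is an open set of unordered pairs of distinct points of $\cX$, then either $\cX$ has an uncountable subset all of whose pairs are in $L$, or $\cX$ is the union of countably many sets none of whose pairs are in $L$. It implies $\fc>\aleph_1$ (\cite[\S8]{To}), so under $\OCAT+\MA$ we can meet $\aleph_1$ dense sets.

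\begin{lemma}\label{L.two}
Assume Martin's Axiom for $\aleph_1$ dense subsets of $\sigma$-linked posets. If $\cH$ is a family of $\aleph_1$ charts, then there are patterns $Q^0$ and $Q^1$ such that $P\setminus(Q^0\cup Q^1)$ is finite for every $P\in\cH$.
\end{lemma}

\begin{proof}
Let $\bbP$ consist of all triples $(q^0,q^1,R)$ such that $q^0$ and $q^1$ are finite patterns, $R$ is a chart, and $\dom R$ is disjoint from $\dom q^0\cup\dom q^1$. Order it by letting $(r^0,r^1,S)\leq(q^0,q^1,R)$ if
\[
q^0\subseteq r^0,\qquad q^1\subseteq r^1,\qquad\text{and}\qquad R\subseteq r^0\cup r^1\cup S.
\]

\begin{claim}
The poset $\bbP$ is $\sigma$-linked.
\end{claim}

\begin{proof}
It suffices to show that any two conditions of the form $(q^0,q^1,R_0)$ and $(q^0,q^1,R_1)$ are compatible. Let $c_i$ be the set of blocks of $R_i$ that clash with a block of $R_{1-i}$. It is finite by Lemma~\ref{L.charts}\eqref{charts.1}. The set $S=(R_0\setminus c_0)\cup(R_1\setminus c_1)$ is a pattern, and therefore a chart.

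We check that every $s\in c_0$ is disjoint from every $t\in S$. This is clear if $t\in R_0\setminus c_0$. If $t\in R_1\setminus c_1$, then $t$ does not clash with $s$. Also $t\neq s$, because $s$ clashes with a block of $R_1$ and $t$ does not. The same argument applies to $c_1$. Thus $(q^0\cup c_0,q^1\cup c_1,S)$ is a condition, and it extends both of the given ones.
\end{proof}

For $P\in\cH$, the set $D_P$ of conditions such that $P\setminus R$ is finite is dense. Indeed, all but finitely many blocks of $P$ are disjoint from $\dom q^0\cup\dom q^1$ and clash with no block of $R$, and we can add these blocks to $R$. For $j\in\bbN$, the set $D_j$ of conditions such that $j\in\dom q^0\cup\dom q^1$ is dense and open. To see this, given a condition outside $D_j$, move $R(j)$ from $R$ to $q^0$ if $j\in\dom R$, and add $\{j\}$ to $q^0$ otherwise.

Let $\mathcal G$ be a filter that meets all these sets, and let $Q^i$ be the union of the patterns $q^i$ that occur in $\mathcal G$. Then $Q^0$ and $Q^1$ are patterns. Suppose that $(q^0,q^1,R)\in\mathcal G$ and $s\in R$. Pick $j\in s$ and an extension $(r^0,r^1,S)\in\mathcal G\cap D_j$. Since $j\notin\dom S$, we have $s\in r^0\cup r^1$. Hence $R\subseteq Q^0\cup Q^1$, and the conclusion follows because $\mathcal G$ meets each $D_P$.
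\end{proof}

\begin{proposition}\label{P.countable}
Assume $\OCAT+\MA$. There are patterns $P_j$, for $j\in\bbN$, such that every chart is included in one of them.
\end{proposition}

\begin{proof}
Let $\cX$ be the set of all charts. As a subspace of the power set of the countable set of all finite subsets of $\bbN$, it is separable and metrizable. Put $\{P,P'\}$ in $L$ if some block of $P$ clashes with some block of $P'$. This is an open condition. If no pair from a set of charts is in $L$, then the union of this set is a pattern. By $\OCAT$ it therefore suffices to refute the existence of a set $\cH$ of $\aleph_1$ charts all of whose pairs are in $L$.

Suppose that $\cH$ is such a set, and let $Q^0$ and $Q^1$ be given by Lemma~\ref{L.two}. Let
\[
D=\{j\in\dom Q^0\cap\dom Q^1\mid Q^0(j)\neq Q^1(j)\}.
\]
The sets $V(Q^0)\cap D^*$ and $V(Q^1)\cap D^*$ are compact by Lemma~\ref{L.closed} and disjoint by Lemma~\ref{L.agree}. Hence there is a partition $D=D_0\sqcup D_1$ such that
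\begin{equation}\label{eq.separate}
V(Q^i)\cap D_{1-i}^*=\emptyset\qquad\text{for }i=0,1.
\end{equation}
Define a function $\gamma$ on $\dom Q^0\cup\dom Q^1$ by
\[
\gamma(j)=Q^i(j)\qquad\text{if }j\in\dom Q^i\setminus D_{1-i}.
\]
At least one of the two clauses applies to each $j$. If both do, then $j\notin D$ and they give the same value.

Fix $P\in\cH$. The pattern $P\cap Q^i$ is a chart, so $(\dom(P\cap Q^i))^*\subseteq V(Q^i)$ by \eqref{eq.restrict}. By \eqref{eq.separate}, the set $\dom(P\cap Q^i)\cap D_{1-i}$ is finite. All but finitely many blocks of $P$ belong to $Q^0\cup Q^1$, and so there is $k_P$ such that
\[
P(j)=\gamma(j)\qquad\text{for all }j\in\dom P\text{ with }j\geq k_P.
\]
There are only countably many possibilities for $k_P$ and for the restriction of $\pi_P$ to the integers below $k_P$. Choose distinct $P$ and $P'$ in $\cH$ for which these data coincide. Then $P(j)=P'(j)$ for all $j\in\dom P\cap\dom P'$. Thus $\{P,P'\}\notin L$, a contradiction.
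\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.main}\eqref{main.1}]
Recall that $\MA$ implies $\fp=\fc$. Let $P_j$ be given by Proposition~\ref{P.countable} and write $V_j=V(P_j)$. These sets are closed and saturated, so $V_j$ is the preimage of the closed set $f[V_j]$. By \eqref{eq.restrict}, for every chart $P$ there is $j$ such that $(\dom P)^*\subseteq V_j$.

\begin{claim}\label{Cl.cover}
The sets $V_j$ cover $\Ns$.
\end{claim}

\begin{proof}
Otherwise some point of $K$ lies outside all the sets $f[V_j]$. It belongs to a closed $G_\delta$ set $F$ disjoint from all of them. The infinite chart that Proposition~\ref{P.local} provides for $F$ gives a contradiction.
\end{proof}

\begin{claim}\label{Cl.finite}
Finitely many of the sets $V_j$ cover $\Ns$.
\end{claim}

\begin{proof}
Assume not. For every $r$ the open set $K\setminus\bigcup_{j\leq r}f[V_j]$ is nonempty, so it includes a nonempty closed $G_\delta$ set. By Proposition~\ref{P.local} we can recursively choose integers $r_0<r_1<\cdots$ and infinite charts $C_i$ such that
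\[
(\dom C_i)^*\subseteq\bigcup_{j\leq r_{i+1}}V_j\setminus\bigcup_{j\leq r_i}V_j .
\]
The domains of the $C_i$ are almost disjoint. After deleting finitely many blocks from each chart, we may assume that they are disjoint. Then $C=\bigcup_iC_i$ is a pattern.

Pick $p_i\in(\dom C_i)^*$, and let $p$ be the limit of these points along a nonprincipal ultrafilter. Each $p_i$ belongs to $V(C)$, and by Lemma~\ref{L.closed} so does $p$. By Claim~\ref{Cl.cover} there is $j$ with $p\in V_j$, and therefore $C[p]=P_j[p]$. By Lemma~\ref{L.agree}, the patterns $C$ and $P_j$ agree on a set $T\in p$. For infinitely many $i$ we have $T\in p_i$, and for such $i$
\[
P_j[p_i]=C[p_i]=[p_i].
\]
Thus $p_i\in V_j$ for infinitely many $i$. This is impossible, since $p_i\notin V_j$ as soon as $r_i\geq j$.
\end{proof}

Fix $r$ such that $V_0,\dots,V_r$ cover $\Ns$. Given $p\in\Ns$, let $J=\{j\leq r\mid p\in V_j\}$. By Lemmas~\ref{L.agree} and~\ref{L.closed} there is $T\in p$ such that all the patterns $P_j$, for $j\in J$, are defined and agree on $T$, and such that $T^*\cap V_j=\emptyset$ for all $j\leq r$ outside $J$. Every $q\in T^*$ belongs to $V_j$ for some $j\in J$, and hence for all $j\in J$. So $p$ is an interior point of some $V_j$. By Lemma~\ref{L.charts}\eqref{charts.2}, $f$ is trivial.
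\end{proof}

\section{The Continuum Hypothesis}\label{S.CH}

Define closed subsets $K=K_0\supseteq K_1\supseteq\cdots$ by letting
\[
K_{l+1}=K_l\setminus\bigcup\{O\mid O\text{ is relatively open in }K_l\text{ and split}\}.
\]
We say that $f$ has \emph{finite depth} if $K_l=\emptyset$ for some $l$. We first show that $\CH$ implies that the depth is finite, and then draw the topological consequences in $\ZFC$.

\subsection{Finite depth}

\begin{proposition}\label{P.depth}
Assume $\CH$. Then $f$ has finite depth.
\end{proposition}

\begin{proof}
Assume otherwise. Singletons are split, so if $K_l$ is finite then $K_{l+1}$ is empty. Hence all $K_l$ are infinite, and we can choose distinct points $z_l\in K_l$. Applying Lemma~\ref{L.cellular} to them, we find pairwise disjoint open sets $O^0_j$, for $j\in\bbN$, such that each $K_l$ meets all but finitely many of these sets.

Enumerate the basic split sets as $Z_\alpha$, for $\alpha<\omega_1$. We construct open sets $O^\alpha_j\subseteq O^0_j$, for $\alpha<\omega_1$ and $j\in\bbN$, with the following properties.
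\begin{enumerate}
\item\label{rec.1} For every $l$, we have $O^\alpha_j\cap K_l\neq\emptyset$ for all but finitely many $j$.
\item\label{rec.2} If $\alpha<\beta$, then $O^\beta_j\subseteq O^\alpha_j$ for all but finitely many $j$.
\item\label{rec.3} The closure of $\bigcup_jO^{\alpha+1}_j$ is disjoint from $Z_\alpha$.
\end{enumerate}

Suppose that the sets $O^\alpha_j$ are given. For each of the cofinitely many $j$ such that $O^\alpha_j$ meets $K_1$, let $l_j$ be the largest $l\leq j$ such that $O^\alpha_j$ meets $K_{l+1}$. By \eqref{rec.1}, $l_j\to\infty$. The set $O^\alpha_j\cap K_{l_j}$ is relatively open in $K_{l_j}$ and contains a point of $K_{l_j+1}$, so it is not split. We can therefore choose
\[
y_j\in(O^\alpha_j\cap K_{l_j})\setminus Z_\alpha .
\]
By Lemma~\ref{L.limits}\eqref{limits.2}, the closure of the set of all $y_j$ is disjoint from $Z_\alpha$. By normality, there is an open set $O$ that contains all the $y_j$ and whose closure is disjoint from $Z_\alpha$. The sets $O^{\alpha+1}_j=O\cap O^\alpha_j$ are as required.

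If $\beta$ is a limit ordinal, fix $\alpha_0<\alpha_1<\cdots$ cofinal in $\beta$. Choose $j_0<j_1<\cdots$ so that for all $j\geq j_i$ the set $O^{\alpha_i}_j$ meets $K_i$ and is included in $O^{\alpha_t}_j$ for all $t<i$. Let $O^\beta_j=O^{\alpha_i}_j$ for $j_i\leq j<j_{i+1}$, and let $O^\beta_j=\emptyset$ for $j<j_0$. Conditions \eqref{rec.1} and \eqref{rec.2} are preserved.

The compact sets
\[
F_\alpha=\bigcap_{r}\overline{\textstyle\bigcup_{j\geq r}O^\alpha_j}
\]
are nonempty by \eqref{rec.1} and decreasing by \eqref{rec.2}. By \eqref{rec.3}, a point in their intersection belongs to no basic split set. This is a contradiction.
\end{proof}

\subsection{Maps of finite depth}

Every $y\in K_l\setminus K_{l+1}$ has a split neighbourhood in $K_l$. Since basic split sets are compact and zero-dimensional, we may shrink this neighbourhood and conclude that
\begin{equation}\label{eq.nbhd}
y\text{ belongs to a split set that is compact and relatively open in }K_l.
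\end{equation}

\begin{lemma}\label{L.closure}
Suppose that $f$ has finite depth and that $U\subseteq K$ is an open $F_\sigma$ set. Then $f^{-1}[\overline U]=\overline{f^{-1}[U]}$.
\end{lemma}

\begin{proof}
Only the inclusion from left to right needs a proof. Fix $y\in\overline U$, and let $l$ be the largest integer such that $y\in\overline{U\cap K_l}$. Choose a closed neighbourhood $N$ of $y$ disjoint from $U\cap K_{l+1}$. The set $S=N\cap U\cap K_l$ is $\sigma$-compact, it is included in $K_l\setminus K_{l+1}$, and $y\in\overline S$.

By \eqref{eq.nbhd} and the Lindel\"of property, $S$ can be partitioned into relatively clopen sets $S_t$, for $t\in\bbN$, such that
\[
S_t\subseteq Z(A^t_1,\dots,A^t_{k_t})
\]
for suitable sets $A^t_i$ and $k_t\leq n$. For some $k\leq n$, the point $y$ is in the closure of $S'=\bigcup\{S_t\mid k_t=k\}$. Since $m=k$ on $S'$, semicontinuity gives $m(y)\leq k$.

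For $i\leq k$ let
\[
T_i=\bigcup\{f^{-1}[S_t]\cap(A^t_i)^*\mid k_t=k\}.
\]
These sets partition the $\sigma$-compact set $f^{-1}[S']$ into relatively open pieces. So each $T_i$ is $\sigma$-compact and disjoint from the closures of the others. By Lemma~\ref{L.separated}, their closures are pairwise disjoint. Each $T_i$ is mapped onto $S'$, hence each $\overline{T_i}$ contains a point over $y$. These $k$ points exhaust the fibre over $y$, and all of them belong to $\overline{f^{-1}[U]}$.
\end{proof}

\begin{proposition}\label{P.Parovicenko}
Suppose that $f$ has finite depth. Then $K$ is a Parovi\v cenko space, in the sense of Appendix~\ref{S.Appendix}.
\end{proposition}

\begin{proof}
A continuous Hausdorff image of $\Ns$ is compact and has weight at most $\fc$. No finite nonempty subset of $\Ns$ is open, so $K$ has no isolated points.

Let $L\subseteq K$ be nonempty and connected, and let $l$ be the largest integer with $L\subseteq K_l$. By \eqref{eq.nbhd}, $L$ meets a split set that is clopen in $K_l$. Then $L$ is included in this zero-dimensional set, so it is a singleton. Being compact and totally disconnected, $K$ is zero-dimensional.

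If $U$ and $U'$ are disjoint open $F_\sigma$ subsets of $K$, then their preimages have disjoint closures. By Lemma~\ref{L.closure}, $\overline U$ and $\overline{U'}$ are disjoint.

Finally, every nonempty $G_\delta$ subset of $K$ includes a nonempty closed $G_\delta$ set $F$. If $F$ had empty interior, then Lemma~\ref{L.closure}, applied to $K\setminus F$, would show that the nonempty $G_\delta$ set $f^{-1}[F]$ has empty interior in $\Ns$. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.main}\eqref{main.2}]
By Propositions~\ref{P.depth} and~\ref{P.Parovicenko}, $K$ is a Parovi\v cenko space. Now apply Theorem~\ref{T.standard}\eqref{st.CH}.
\end{proof}

\section{Applications}\label{S.Applications}

\subsection{Constant multiplicity and open maps}

\begin{proof}[Proof of Theorems~\ref{T.OCA} and~\ref{T.CH}]
A constant function is lower semicontinuous, so both theorems follow from Theorem~\ref{T.main}.
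\end{proof}

\begin{lemma}\label{L.open}
The multiplicity of an open finite-to-one map $f\colon\Ns\to K$ is lower semicontinuous.
\end{lemma}

\begin{proof}
If $m(y)=k$, separate the points over $y$ by disjoint open sets $O_1,\dots,O_k$. Then $\bigcap_if[O_i]$ is a neighbourhood of $y$ on which $m\geq k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C.open}]
Trivial maps are open, because $\pi^*[A^*]=\pi[A]^*$ for all $A\subseteq\bbN$. The other two implications are Lemma~\ref{L.open} and Theorem~\ref{T.main}\eqref{main.1}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C.groups}]
The orbit space is Hausdorff, and the orbit map is open and finite-to-one. Apply Lemma~\ref{L.open} and Theorem~\ref{T.main}\eqref{main.2}.
\end{proof}

\begin{remark}
For every $n\geq2$, $\CH$ implies that there is an $n$-to-one map on $\Ns$ that is not open. Start from the non-open $2$-to-one map described in the introduction. Its range $K$ is homeomorphic to $\Ns$, so we can add to its domain $n-2$ copies of $K$, each mapped to $K$ by the identity. Thus Corollary~\ref{C.open} fails under $\CH$ for every constant multiplicity $n\geq2$.
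\end{remark}

\subsection{Subalgebras of finite index}

The connection between conditional expectations of finite index and open maps is known (\cite{PT}). We include the short argument for the direction that we need.

\begin{proof}[Proof of Corollary~\ref{C.index}]
Identify $\ell_\infty/c_0$ with $C(\Ns)$. The inclusion of $A=C(K)$ is dual to a map $f\colon\Ns\to K$. For $y\in K$ let $\mu_y$ be the Radon probability measure on $\Ns$ given by $\int a\,d\mu_y=E(a)(y)$. Since $E$ is the identity on $A$, this measure is concentrated on $f^{-1}(y)$. The inequality $E(a)\geq\lambda a$ implies $\mu_{f(p)}(\{p\})\geq\lambda$ for every $p$. Hence the fibres have at most $1/\lambda$ points, and for every clopen $B\subseteq\Ns$ the set
\[
f[B]=\{y\mid E(1_B)(y)>0\}
\]
is open. By Lemma~\ref{L.open}, Theorem~\ref{T.main} applies to $f$.

Under $\CH$ we get $A\cong C(\Ns)$. Under $\OCAT+\MA$ we get $f=h\circ\pi^*$, so $A=\{b\circ\pi^*\mid b\in C(\Ns)\}$. The fibres of $\pi$ form the required partition.
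\end{proof}

\section{Concluding remarks}\label{S.Remarks}

Several questions are left open by our results.

First, does Theorem~\ref{T.OCA} follow from $\OCAT$ alone? Its consequence that all autohomeomorphisms of $\Ns$ are trivial does, by \cite[Theorem~1]{DFV}. One would need substitutes for both Proposition~\ref{P.local} and Lemma~\ref{L.two}.

Second, for even $n$ the assertion that all $n$-to-one images of $\Ns$ are homeomorphic to $\Ns$ is independent of $\ZFC$. It holds under $\CH$ by Theorem~\ref{T.CH}, and it fails in the model of \cite{DS2}, where one takes the sum of $n/2$ copies of the $2$-to-one map. We do not know whether it can fail for odd $n\geq3$.

Third, does every $n$-to-one map on $\Ns$ have finite depth, provably in $\ZFC$? By Proposition~\ref{P.Parovicenko}, a positive answer would imply that all $n$-to-one images of $\Ns$ are Parovi\v cenko spaces.

\appendix

\section{Standard facts about $\mathbb N^*$}\label{S.Appendix}

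By a \emph{Parovi\v cenko space} we mean a nonempty compact zero-dimensional Hausdorff space of weight at most $\fc$, without isolated points, in which disjoint open $F_\sigma$ sets have disjoint closures and nonempty $G_\delta$ sets have nonempty interior.

\begin{theorem}\label{T.standard}
\begin{enumerate}
\item\label{st.CH} The space $\Ns$ is a Parovi\v cenko space. Under $\CH$, every Parovi\v cenko space is homeomorphic to $\Ns$.
\item\label{st.fixed} If $A\subseteq\bbN$, $g\colon A\to\bbN$ is injective, $p\in A^*$, and $g(p)=p$, then $\{j\in A\mid g(j)=j\}\in p$.
\item\label{st.trivial} Assume $\OCAT$. If $A$ and $B$ are infinite subsets of $\bbN$, then every homeomorphism from $A^*$ onto $B^*$ is induced by a bijection between cofinite subsets of $A$ and $B$.
\end{enumerate}
\end{theorem}

Part \eqref{st.CH} is Parovi\v cenko's theorem (\cite{Pa}; see \cite[\S1]{vM}), and part \eqref{st.fixed} can be found in \cite[\S9]{CN}. Part \eqref{st.trivial} reduces to the case $A=B=\bbN$ by enumerating $A$ and $B$. This case was proved from $\OCAT+\MA$ by Veli\v ckovi\'c (\cite{Ve}), and from $\OCAT$ alone by De Bondt, Farah and Vignati (\cite[Theorem~1]{DFV}).

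\begin{lemma}\label{L.separated}
If $S$ and $T$ are $\sigma$-compact subsets of $\Ns$ and $S\cap\overline T=\overline S\cap T=\emptyset$, then $\overline S\cap\overline T=\emptyset$.
\end{lemma}

\begin{proof}
Cover $S$ by clopen sets $C_i$ disjoint from $\overline T$, and $T$ by clopen sets $D_i$ disjoint from $\overline S$, for $i\in\bbN$. The sets
\[
\bigcup_i\Bigl(C_i\setminus\bigcup_{t\leq i}D_t\Bigr)\qquad\text{and}\qquad\bigcup_i\Bigl(D_i\setminus\bigcup_{t\leq i}C_t\Bigr)
\]
are disjoint open $F_\sigma$ sets that include $S$ and $T$, respectively. Their closures are disjoint.
\end{proof}

\begin{lemma}\label{L.cellular}
Every infinite subset $D$ of a compact Hausdorff space contains a sequence of points with pairwise disjoint open neighbourhoods.
\end{lemma}

\begin{proof}
Let $z$ be an accumulation point of $D$, and let $W_0$ be the whole space. Given an open neighbourhood $W_j$ of $z$, choose $y_j\in D\cap W_j$ distinct from $z$, and disjoint open subsets $O_j\ni y_j$ and $W_{j+1}\ni z$ of $W_j$. The sets $O_j$ are pairwise disjoint.
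\end{proof}

\end{document}
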